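# Optimal Pilot Beam Sequences and the Pilot–Feedback Tradeoff for Channel Tracking in Massive MIMO Systems

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper considers the tracking of a Gauss-Markov massive MIMO channel from a few pilots and a limited amount of feedback per slot. The long-run mean square error (MSE) is minimized jointly over all closed-loop pilot sequences and all causal feedback encoders. For a flat eigenvalue profile, the minimum is found in closed form at every fading rate when either receiver noise or feedback is the limitation. For an arbitrary covariance, it is found in closed form under slow fading. With fading coefficient $a$, covariance $\mathbf R$, one pilot and $b$ feedback bits per slot, and high signal-to-noise ratio (SNR), it is asymptotically
$$\frac{1-a^2}{2}\left[\frac{2^b+1}{2^b-1}\,(\operatorname{tr}\mathbf R^{1/2})^2-\operatorname{tr}\mathbf R\right].$$
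An explicit multi-tone pilot attains this value for any number of antennas. It excites all eigen-directions at once, at frequencies given by an equilibrium of point charges on a circle. Sounding one eigenvector at a time is in general strictly suboptimal, and the greedy design can lose an unbounded factor.

## I. Introduction

In a frequency-division duplex (FDD) massive multiple-input multiple-output (MIMO) system, the base station learns the downlink channel through pilots and feedback. A slot offers far fewer pilot symbols than there are antennas, so the channel has to be tracked over many slots. The basic design question is how accurately this can be done with given training and feedback resources, and which pilots do it.

For independent fading blocks, optimal pilots lie along eigenvectors of the channel covariance [1]. For Gauss-Markov fading, Noh, Zoltowski, Sung, and Love [2] posed the joint optimization of the whole pilot sequence. Because every pilot affects all later errors, they solved a greedy version, which sounds the dominant eigenvector of the Kalman prediction error covariance. Later designs use periodic sequences of eigenvectors [3] or closed-loop pilot selection [4], but give no converse over all pilot sequences. Once pilots are restricted to eigenvectors, the problem becomes sensor scheduling, for which index policies, convex relaxations, and square-root rules are known [5]–[7]. Those bounds assume a fixed list of sensors.

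Feedback has mostly been studied separately. Causal rate-distortion theory [8], [9] assumes that the encoder sees the entire state. Guo and Kostina [10] optimized sampling and causal compression together for a scalar Wiener process. Rate-distortion analyses of FDD training [11], [12] treat independent fading blocks and randomly drawn pilots.

In this paper, we treat the joint problem with no restriction on the form of the pilots or the encoder. Theorem 1 solves it for flat eigenvalue profiles at every fading rate. Theorem 2 solves it for general covariances in slow fading, both for fixed and for growing arrays. The converses use potential functions in which the error due to unsounded directions and the error due to feedback appear together, so that their interaction cancels. The matching pilot is an exact rotating solution of the slow-fading Riccati recursion. To our knowledge, these are the first exact solutions of the problem posed in [2]. The regimes that remain open are listed in Section VI.

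Section II gives the model, and Section III presents the optimal designs. Implementation is discussed in Section IV, and Section V contains numerical examples.

**Notation** Boldface denotes vectors and matrices, $\mathbf A^H$ is the Hermitian transpose, and $\preceq$ is the positive semi-definite order. A superscript on a random sequence, as in $z^k$, denotes its history up to time $k$. Logarithms are natural, $\iota=\sqrt{-1}$, and $\langle x_k\rangle=\frac1n\sum_{k=1}^nE\{x_k\}$.

## II. System Model

### A. System Setup

A base station with $N_t$ antennas serves a single-antenna terminal. The channel covariance has rank $N\le N_t$, nonzero eigenvalues $\lambda_1\ge\dots\ge\lambda_N$, and eigenvectors $\mathbf u_1,\dots,\mathbf u_N$. We use these eigenvectors as coordinates, so $\mathbf R=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$. The channel and the received training signal in slot $k$ are
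$$\mathbf h_k=a\mathbf h_{k-1}+\sqrt{1-a^2}\,\mathbf b_k,\qquad \mathbf y_k=\mathbf S_k^H\mathbf h_k+\mathbf n_k. \tag{1}$$
Here $0<a<1$, and the columns of $\mathbf S_k\in\mathbb C^{N\times m}$ are the $m\le N$ pilots of the slot. The vectors $\mathbf h_0,\mathbf b_k\sim\mathcal{CN}(\mathbf 0,\mathbf R)$ and $\mathbf n_k\sim\mathcal{CN}(\mathbf 0,\mathbf I)$ are independent. We write
$$\eta=1-a^2,\qquad \delta=N\log(1/a^2).$$
This is the block-fading model of [2]. The symbolwise model of [2] with one pilot every $M$ symbols is the case $m=1$, with $a^M$ in place of $a$.

### B. Feedback and Channel Estimation

The two ends may share a random variable $z_0$ that is independent of the channel and the noise. In a *scheme*, $\mathbf S_k$ is any function of $z^{k-1}$, and the feedback $z_k$ is drawn from any conditional distribution given $(\mathbf y^k,z^{k-1})$. The error covariance at the base station is $\mathbf P_k=\operatorname{Cov}(\mathbf h_k|z^k)$.

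**Problem 1.** Given $\mathbf W=\operatorname{diag}(w_1,\dots,w_N)\succ\mathbf 0$ and $\rho,C\in(0,\infty]$, find the infimum $\mathcal E^\star_{\mathbf W}$ over all schemes of
$$\mathcal E_{\mathbf W}=\limsup_{n\to\infty}\,\langle\operatorname{tr}\mathbf W\mathbf P_k\rangle$$
subject to
$$\limsup_{n\to\infty}\,\langle\|\mathbf S_k\|_F^2\rangle\le m\rho,\qquad \limsup_{n\to\infty}\frac1n\sum_{k=1}^nI(\mathbf y^k;z_k|z^{k-1})\le C. \tag{2}$$

The case $\rho=\infty$ means $\mathbf n_k=\mathbf 0$. The second constraint is on directed information. Every digital link that carries $C$ nats per slot satisfies it, and Section IV shows how digital links realize our schemes.

The criterion of [2] is $\mathbf W=\mathbf I$ with $C=\infty$. The choice $\mathbf W=\mathbf R$ measures interference leakage, since $\operatorname{tr}\mathbf R\mathbf P_k$ is the power of the estimation error seen through a beam matched to an independent user with the same covariance.

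## III. Optimal Pilot Beam Pattern Design

### A. Flat Eigenvalue Profile

We begin with equal nonzero eigenvalues, normalized to one. This includes uncorrelated antennas. Define
$$\Phi(\ell,r)=\frac{2}{\coth(\ell/2)+\coth(r/2)}=\frac{(e^\ell-1)(e^r-1)}{e^{\ell+r}-1}. \tag{3}$$
For $\ell,r>0$, this is the harmonic mean of $\tanh(\ell/2)$ and $\tanh(r/2)$, so it is concave and increasing. Hence the equation
$$4\sinh^2(r/2)=\rho\,\Phi(\delta/m,r) \tag{4}$$
has a unique positive root $r_\rho$. We put $r_\infty=\infty$.

**Theorem 1.** Let $\mathbf R=\mathbf I_N$ and $r=\min\{C/m,r_\rho\}$. For every $a$,
$$\mathcal E^\star_{\mathbf I}\ \ge\ N-\frac{2m/\eta}{\coth(\delta/2m)+\coth(r/2)}. \tag{5}$$
If $m$ divides $N$ and either $C=\infty$ or $\rho=\infty$, then equality holds, and it is attained by sounding the eigenvectors in round-robin order.

*Proof:* See Appendix B.

Thus, for such channels, neither superposed pilots, closed-loop adaptation, power control, nor nonlinear feedback improves on round robin. For $m=N$ and $\rho=\infty$, (5) reduces to the causal distortion-rate function $N\eta/(e^{C/N}-a^2)$ of [8].

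### B. A Converse for General Covariance

For general $\mathbf R$ and $\mathbf W$, define
$$\gamma_i=\sqrt{w_i\lambda_i},\qquad T=\sum_i\gamma_i,\qquad V=\sum_i\gamma_i^2,\qquad C_\rho=2m\operatorname{arsinh}\sqrt{\frac{\rho\eta\operatorname{tr}\mathbf R}{4m}}.$$

**Proposition 1.** For all values of the parameters,
$$\mathcal E^\star_{\mathbf W}\ \ge\ \frac\eta2\left[\frac{T^2}{m\tanh\bigl(\min\{C,C_\rho\}/2m\bigr)+\delta}-V\right]. \tag{6}$$

*Proof:* See Appendix C.

Pilots and feedback enter (6) through the single quantity $m\tanh(C/2m)$. It is close to $C/2$ when feedback is scarce and close to $m$ when pilots are scarce.

### C. Multi-Tone Pilot Design

First let $m=1$. Choose *charges* $f_i>0$ with $\sum_if_i=1$, and maximize
$$\sum_{i<j}f_if_j\log\sin\frac{\omega_j-\omega_i}{2}\quad\text{over}\quad 0=\omega_1<\omega_2<\dots<\omega_N<2\pi. \tag{7}$$
The objective is concave and tends to $-\infty$ at the boundary, so a maximizer exists. By stationarity and rotation invariance, it satisfies
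$$\sum_{j\ne i}f_j\cot\frac{\omega_i-\omega_j}{2}=0,\qquad i=1,\dots,N. \tag{8}$$
The proposed pilot is
$$\mathbf s_k=c\sum_{i=1}^N\frac{f_i}{\sqrt{\lambda_i}}\,e^{\iota k\omega_i}\,\mathbf u_i, \tag{9}$$
where $c>0$ makes $\|\mathbf s_k\|^2=\rho$ (and $c=1$ if $\rho=\infty$). For a feedback rate $r\in(0,\infty]$, define $v$ and $\beta\ge1$ by
$$v=\frac1{\rho\eta}\sum_i\frac{f_i^2}{\lambda_i},\qquad (1-e^{-r})\beta^2-\beta=v. \tag{10}$$
The feedback $z_k$ is $y_k/(c\sqrt\eta)$ plus independent $\mathcal{CN}(0,e^{-r}\beta^2)$ noise.

**Proposition 2.** This scheme has feedback rate at most $r$, and for every $i$,
$$\limsup_{k\to\infty}\,[\mathbf P_k]_{ii}\le\eta\lambda_i\left(\frac{\beta-1/2}{f_i}-\frac12\right). \tag{11}$$

*Proof:* Let $\mathbf q=[\sqrt{f_1},\dots,\sqrt{f_N}]^T$, $\mathbf F=\operatorname{diag}(f_i)$, and $\boldsymbol\Omega=\operatorname{diag}(e^{\iota\omega_i})$. Define a Hermitian matrix $\mathbf Y$ by
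$$[\mathbf Y]_{ii}=\frac12,\qquad [\mathbf Y]_{ij}=\frac\iota2\sqrt{f_if_j}\,\cot\frac{\omega_i-\omega_j}2\quad(i\neq j).$$
Put $\mathbf Y^-=\mathbf Y+\frac12\mathbf q\mathbf q^H$ and $\mathbf Y^+=\mathbf Y-\frac12\mathbf q\mathbf q^H$. Equation (8) says that $\mathbf Y\mathbf q=\mathbf q/2$. Together with the identity $\iota\cot\theta+1=e^{-2\iota\theta}(\iota\cot\theta-1)$, this gives
$$\mathbf Y^-\mathbf q=\mathbf q,\qquad \mathbf Y^-=\boldsymbol\Omega^H\mathbf Y^+\boldsymbol\Omega+\mathbf F. \tag{12}$$

We first show that $\mathbf Y^\pm$ are covariance matrices. With $\mathbf L=(\mathbf I-\mathbf q\mathbf q^H)\boldsymbol\Omega$, (12) gives $\boldsymbol\Omega^H\mathbf Y^+\boldsymbol\Omega=\mathbf L^H\mathbf Y^-\mathbf L$, so $\mathbf Y^-=\mathbf L^H\mathbf Y^-\mathbf L+\mathbf F$. An eigenvector of the contraction $\mathbf L$ with a unimodular eigenvalue would be an eigenvector of $\boldsymbol\Omega$ orthogonal to $\mathbf q$. No such vector exists, because the frequencies are distinct and $\mathbf q$ has no zero entry. Hence $\mathbf L$ has spectral radius less than one, and
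$$\mathbf Y^-=\sum_{k\ge0}(\mathbf L^H)^k\mathbf F\mathbf L^k\succeq\mathbf F,\qquad \mathbf Y^+\succeq\mathbf 0.$$

Now multiply the $i$-th channel coordinate by $\sqrt{f_i/(\eta\lambda_i)}$. The scaled channel $\tilde{\mathbf h}_k$ has process noise covariance $\mathbf F$. With $\mathbf q_k=\boldsymbol\Omega^k\mathbf q$, the base station observes $\mathbf q_k^H\tilde{\mathbf h}_k$ in noise of variance $v+e^{-r}\beta^2=\beta(\beta-1)$. Let
$$\mathbf B_k^\pm=\boldsymbol\Omega^k\mathbf Y^\pm\boldsymbol\Omega^{-k}+(\beta-1)\mathbf I.$$
Since $\mathbf B_k^-\mathbf q_k=\beta\mathbf q_k$, the Kalman measurement update maps $\mathbf B_k^-$ to $\mathbf B_k^--\mathbf q_k\mathbf q_k^H=\mathbf B_k^+$. By (12), $\mathbf B_k^++\mathbf F=\mathbf B_{k+1}^-$.

The measurement update $\mathcal U$ is monotone and satisfies $\mathcal U(t\mathbf B)\preceq t\,\mathcal U(\mathbf B)$ for $t\ge1$. The true prediction covariance satisfies $\tilde{\mathbf P}_1^-\preceq t_1\mathbf B_1^-$ with $t_1=1/\eta$. If $\tilde{\mathbf P}_k^-\preceq t_k\mathbf B_k^-$, then $\tilde{\mathbf P}_k\preceq t_k\mathbf B_k^+$ and
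$$\tilde{\mathbf P}_{k+1}^-\preceq t_k\mathbf B_{k+1}^--(t_k-1)\mathbf F\preceq t_{k+1}\mathbf B_{k+1}^-,$$
where $t_{k+1}-1=(t_k-1)(1-\min_if_i/\|\mathbf B_1^-\|)$. Thus $t_k\to1$.

Since $[\mathbf B_k^+]_{ii}=\beta-\frac12-\frac12f_i$, undoing the scaling gives (11). For finite $r$,
$$I(y^k;z_k|z^{k-1})\le\log\frac{t_k\beta+\beta(\beta-1)}{e^{-r}\beta^2}\longrightarrow r.\qquad\blacksquare$$

Separating signal components by Fourier modulation is an idea from Kramer's feedback codes [13], where the frequencies are equally spaced. Cotangent matrices like $\mathbf Y^\pm$ were studied for equal charges by Calogero and Perelomov [14].

For general $m$, we run one such pilot on each of $m$ groups of eigen-directions.

> **Algorithm 1: Multi-Tone Pilot Beam Pattern Design**
> 1. Partition $\{1,\dots,N\}$ into nonempty groups $\mathcal A_1,\dots,\mathcal A_m$ with nearly equal sums $T_g=\sum_{i\in\mathcal A_g}\gamma_i$.
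> 2. In group $g$, set $f_i=\gamma_i/T_g$ and solve (7).
> 3. In slot $k$, send the pilot (9) of each group with power $\rho$, and use feedback rate $r=C/m$ for each.

The resulting pilots satisfy $\mathbf S_k^H\mathbf S_k=\rho\mathbf I$. Let $\epsilon=\sum_gT_g^2-T^2/m$ be the imbalance of the partition. It is zero when $m=1$. Assigning each index in turn to the lightest group keeps all $T_g$ within $\gamma_{\max}=\max_i\gamma_i$ of each other, so $\epsilon\le m\gamma_{\max}^2/4$ can always be achieved.

In group $g$ we have $v_g=\sum_{i\in\mathcal A_g}w_i/(\rho\eta T_g^2)$, and (10) implies $\beta_g\le(1-e^{-r})^{-1}+v_g$. Summing (11) with weights $w_i$ gives
$$\mathcal E_{\mathbf W}\le\eta\sum_gT_g^2\Bigl(\beta_g-\frac12\Bigr)-\frac{\eta V}2 \tag{13}$$
and therefore
$$\mathcal E_{\mathbf W}\le\frac\eta2\left[\Bigl(\frac{T^2}m+\epsilon\Bigr)\coth\frac C{2m}-V\right]+\frac{\operatorname{tr}\mathbf W}\rho. \tag{14}$$

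### D. The Optimal Tracking Error

The bounds (6), (13), and (14) are nonasymptotic, and they meet under slow fading. Call a system *balanced* if some partition has $\epsilon=0$. Every system with $m=1$ is balanced.

**Theorem 2.** The following optimal errors are attained asymptotically by multi-tone pilots.

*i) Fixed array.* For a balanced system and any $C$, as $\eta\to0$ and $\rho\eta\to\infty$,
$$\frac{\mathcal E^\star_{\mathbf W}}\eta\longrightarrow\frac12\left[\frac{T^2}m\coth\frac C{2m}-V\right]. \tag{15}$$

*ii) Large array.* Let $\mathcal E_0=\frac{\eta T^2}{2m}\coth\frac C{2m}$. Then $\mathcal E^\star_{\mathbf W}/\mathcal E_0\to1$ along every sequence of systems, balanced or not, for which
$$\frac{m\gamma_{\max}}T\to0,\qquad\frac\delta{\min\{m,C\}}\to0,\qquad\frac{\operatorname{tr}\mathbf W}{\rho\,\mathcal E_0}\to0.$$

*iii) Leakage at every SNR.* For a balanced system with $\mathbf W=\mathbf R$ and $C=\infty$, as $\eta\to0$,
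$$\mathcal E^\star_{\mathbf R}=\frac\eta2\left[(1+o(1))\frac{(\operatorname{tr}\mathbf R)^2}m\sqrt{1+\frac{4m}{\rho\eta\operatorname{tr}\mathbf R}}-\operatorname{tr}\mathbf R^2\right], \tag{16}$$
uniformly over $\rho$ bounded away from zero.

*iv) Noise-limited tracking.* For any $m$, $C=\infty$, and fixed $\rho<\infty$, as $\eta\to0$,
$$\mathcal E^\star_{\mathbf I}=(1+o(1))\sqrt{\frac\eta{m\rho}}\,\bigl(\operatorname{tr}\mathbf R^{1/3}\bigr)^{3/2}. \tag{17}$$

*Proof:* Parts i) and ii) follow from (14) and from (6) with $\min\{C,C_\rho\}$ replaced by $C$. For ii), note that $V\le\gamma_{\max}T$ and $\epsilon$ are both $o(T^2/m)$, and that $m\tanh(C/2m)\ge\tanh(\frac12)\min\{m,C\}$.

For iii), let $\chi$ be the square root in (16). Then $T=\operatorname{tr}\mathbf R$, $\coth(C_\rho/2m)=\chi$, and $\beta_g-\frac12=\chi/2$. By (6) and (13),
$$\frac{T^2\chi}{m+\delta\chi}\le\frac{2\mathcal E^\star_{\mathbf R}}\eta+V\le\frac{T^2\chi}m,$$
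and $\delta\chi=O(\sqrt\eta)$ uniformly. For iv), see Appendix D. $\blacksquare$

For the ordinary MSE, $T=\operatorname{tr}\mathbf R^{1/2}$ and $V=\operatorname{tr}\mathbf R$. With $m=1$ and $C=\infty$, the limit (15) and the pilot attaining it are
$$\frac{\mathcal E^\star_{\mathbf I}}\eta\longrightarrow\sum_{i<j}\sqrt{\lambda_i\lambda_j},\qquad \mathbf s_k=\sqrt{\frac\rho N}\sum_ie^{\iota k\omega_i}\mathbf u_i. \tag{18}$$
Every eigen-direction receives the same power, and the eigenvalues determine only the frequencies. In part iv), only the total pilot power matters. That part is the counterpart of the continuous-time theory of [5] and is included for completeness.

### E. Comparison with Eigenbeam Designs

An *eigenbeam scheme* sends a multiple of one $\mathbf u_i$ at each pilot time, as in [2] and [3]. Let $\psi(\phi)=\sum_{j\ge1}\max\{1-j\phi,0\}$.

**Proposition 3.** Let $m=1$ and $\rho=C=\infty$.

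*i)* Eigenbeam schemes satisfy
$$\liminf_{\eta\to0}\frac{\mathcal E_{\mathbf I}}\eta\ge\min\Bigl\{\sum_i\lambda_i\psi(\phi_i):\ \phi_i\ge0,\ \sum_i\phi_i=1\Bigr\}. \tag{19}$$
The right side strictly exceeds the optimum in (18) unless every $\operatorname{tr}\mathbf R^{1/2}/\sqrt{\lambda_i}$ is an integer.

*ii)* With $\Lambda=\max_jj\lambda_j$, the greedy design of [2] satisfies
$$\liminf_{\eta\to0}\frac{\mathcal E_{\mathbf I}}\eta\ge\frac{N\Lambda-\operatorname{tr}\mathbf R}2. \tag{20}$$

*Proof:* See Appendix E.

Already for $N=2$, the greedy error is at least $(\lambda_1-\lambda_2)/2$ in these units, whereas the optimum is $\sqrt{\lambda_1\lambda_2}$. The ratio is unbounded.

## IV. Discussion: Practical Implementation and Multiple Receive Antennas

First, consider complexity. The concave program (7) is solved once per covariance, after which each pilot is obtained from the previous one by $N$ phase rotations. The pilot directions of Algorithm 1 do not depend on $a$, $\rho$, or $C$.

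Second, consider digital feedback. The terminal can quantize the innovation of each observation with a subtractively dithered uniform quantizer of the same noise variance. The linear filter then has the same error. The rate increases by at most $\log_2(\pi e/6)\approx0.51$ bit per pilot [15], plus at most one bit per slot for prefix coding.

This overhead vanishes when $L$ independent subbands share the feedback link and $L\to\infty$. With common randomness, any test channel carrying $I$ bits can be simulated exactly by a prefix code of expected length at most $I+\log_2(I+1)+5$ [16]. Apply this in each slot to the $Lm$ innovations together. The excess rate per subband is $O(L^{-1}\log L)$, and no delay is added. The lower bounds (5) and (6) for the combined system are $L$ times those for one subband. Hence Theorems 1 and 2 are also the exact limits of digital feedback in wideband systems.

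Finally, consider a terminal with several antennas under the Kronecker model of [2], with receive covariance $\mathbf R_r$. Each receive eigen-direction sees an independent, scaled copy of the channel in (1). Proposition 1 applies to each copy, with the other copies placed in $z_0$, and Algorithm 1 is unchanged by scaling. For $m=1$ and $\rho=C=\infty$, the MIMO optimum is therefore $\operatorname{tr}\mathbf R_r$ times the limit in (18).

## V. Numerical Results

The values below are evaluated from the formulas of Section III. The table lists the slow-fading limit of $\mathcal E_{\mathbf I}/\eta$ for $m=1$ and $\rho=C=\infty$.

| Eigenvalues | Optimum (18) | Eigenbeam lower bound (19) | Greedy lower bound (20) |
|---|---|---|---|
| $(1,1,1)$ | 3 | 3 | 3 |
| $(9,1,1)$ | 7 | 7.5 | 8 |
| $(100,1)$ | 10 | 13.6 | 49.5 |

For $N=2$, the optimal pilot is proportional to $\mathbf u_1+(-1)^k\mathbf u_2$. For eigenvalues $(9,1,1)$, the frequencies are $0$ and $\pm\arccos(-3/4)$.

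For $N=64$ and $\lambda_i=i^{-2}$, the optimum is about 10.4, while the greedy error exceeds 31.1. When all the numbers $\operatorname{tr}\mathbf R^{1/2}/\sqrt{\lambda_i}$ are large, (19) is close to the optimum. For large arrays, the main content of Theorem 2 is therefore the converse: no pilot can beat the square-root rule.

With $b$ feedback bits per pilot, $\coth(C/2m)=(2^b+1)/(2^b-1)$. In the regime of Theorem 2 ii), the loss relative to unlimited feedback is 2.22 dB for $b=2$, 0.54 dB for $b=4$, and 0.14 dB for $b=6$, whatever the covariance.

## VI. Conclusions

We have minimized the channel tracking error jointly over pilot sequences and feedback encoders. Round robin is optimal for flat eigenvalue profiles under the conditions of Theorem 1. For general profiles in slow fading, multi-tone pilots are optimal in the regimes of Theorem 2.

Our bounds do not meet in every case. The exact optimum remains open for non-flat profiles at fixed $a$, for their unweighted MSE when $\rho\eta$ is of order one, for unbalanced systems of fixed size, and when receiver noise and feedback limit the error simultaneously.

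## Appendix

### A. Preliminaries for the Converses

Fix a scheme. Let $\mathcal I_n=I(\mathbf h^n;z^n)$, where $\mathbf h^n$ includes $\mathbf h_0$, and let $\mathcal I=\limsup\mathcal I_n/n$. Given $(\mathbf y^k,z^{k-1})$, the feedback $z_k$ is independent of the channel. The chain rule and (2) therefore give $\mathcal I\le C$.

We split the error by means of a genie. Let $\hat{\mathbf S}_k\in\mathbb C^{N\times m}$ be a full-rank function of $z^{k-1}$ whose range contains that of $\mathbf S_k$. Let $\mathcal G_k$ be generated by $\mathbf h_0$, $z_0$, all receiver noise, all randomization of the encoder, and the noiseless outputs $\hat{\mathbf S}_j^H\mathbf h_j$ for $j\le k$. Then $z^k$ is $\mathcal G_k$-measurable.

Given $\mathcal G_k$, the channel $\mathbf h_k$ is Gaussian. Its mean $\mathbf x_k$ and covariance $\mathbf X_k$ start from $\mathbf x_0=\mathbf h_0$ and $\mathbf X_0=\mathbf 0$, and follow the Kalman recursion
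$$\mathbf X_k^-=a^2\mathbf X_{k-1}+\eta\mathbf R,\qquad \mathbf X_k=\mathbf X_k^--\mathbf G_k\mathbf G_k^H,\qquad \mathbf x_k=a\mathbf x_{k-1}+\mathbf G_k\boldsymbol\nu_k. \tag{21}$$
Here $\mathbf G_k=\mathbf X_k^-\hat{\mathbf S}_k(\hat{\mathbf S}_k^H\mathbf X_k^-\hat{\mathbf S}_k)^{-1/2}$ has rank $m$, and $\boldsymbol\nu_k\sim\mathcal{CN}(\mathbf 0,\mathbf I_m)$ is independent of $\mathcal G_{k-1}$. Both $\mathbf G_k$ and $\mathbf X_k$ are functions of $z^{k-1}$, and $\mathbf 0\preceq\mathbf X_k\preceq\mathbf R$.

Let $\mathbf D_k=\operatorname{Cov}(\mathbf x_k|z^k)$. The law of total covariance gives
$$\mathbf P_k=\mathbf X_k+\mathbf D_k,\qquad E\{\mathbf D_k|z^{k-1}\}\preceq a^2\mathbf D_{k-1}+\mathbf G_k\mathbf G_k^H,\qquad E\{\mathbf P_k\}\preceq\mathbf R. \tag{22}$$
We do not assume that $\mathbf x_k$ is Gaussian given the feedback.

Let $\mathbf M_k\succ\mathbf 0$ be any function of $z^{k-1}$. After a unitary rotation of $\boldsymbol\nu_k$ and of the columns $\mathbf g_{kj}$ of $\mathbf G_k$, we may assume that $\mathbf G_k^H\mathbf M_k\mathbf G_k=\operatorname{diag}(t_{k1},\dots,t_{km})$. Define
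$$d_{kj}=a^2\mathbf g_{kj}^H\mathbf M_k\mathbf D_{k-1}\mathbf M_k\mathbf g_{kj},\qquad \kappa_{kj}=\log\bigl(1+t_{kj}^2/d_{kj}\bigr)\in(0,\infty].$$

**Lemma 1.** If $\mathcal I_n<\infty$, then
$$\sum_{k=1}^n\sum_{j=1}^mE\{\kappa_{kj}\}\le\mathcal I_n+n\delta+E\{\log\det(\mathbf R^{-1}\mathbf D_n)\}.$$
The last term is nonpositive.

*Proof:* Given $z^{k-1}$, the scalar $\mathbf g_{kj}^H\mathbf M_k\mathbf x_k$ equals $t_{kj}\nu_{kj}$ plus an independent term of variance $d_{kj}$. For a Gaussian input, Gaussian noise minimizes the mutual information at a given variance. Since the $\nu_{kj}$ are independent,
$$\sum_jE\{\kappa_{kj}\}\le I(\boldsymbol\nu_k;\mathbf x_k|z^{k-1}).$$
We now telescope entropies, as is customary in causal rate-distortion theory [8], [17]. Let $H_k$ be the differential entropy of $\mathbf x_k$ given $z^k$. By (21),
$$I(\boldsymbol\nu_k;\mathbf x_k|z^{k-1})=H_k+I(\mathbf x_k;z_k|z^{k-1})-(H_{k-1}-\delta).$$
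Since $\mathbf x_k$ is a function of $(\mathbf h^k,z^{k-1})$, the terms $I(\mathbf x_k;z_k|z^{k-1})$ sum to at most $\mathcal I_n$. In particular, every $H_k$ is finite, by induction. Summing over $k$ and using $H_0=\log\det(\pi e\mathbf R)$ and $H_n\le E\{\log\det(\pi e\mathbf D_n)\}$ proves the inequality. The last claim follows from Jensen's inequality and (22). $\blacksquare$

For $\rho<\infty$, let $\boldsymbol\Pi_k=\operatorname{Cov}(\mathbf h_k|\mathbf y^k,z^k)$ be the Kalman covariance at the terminal, and let $\boldsymbol\Pi_k^-=a^2\boldsymbol\Pi_{k-1}+\eta\mathbf R$. Let $\mathcal J=\limsup\frac1nI(\mathbf h^n;\mathbf y^n,z^n)$, so that $\mathcal I\le\mathcal J$.

**Lemma 2.** We have
$$4m\sinh^2(\mathcal J/2m)\le\rho\eta\limsup_{n\to\infty}\,\langle\operatorname{tr}(\mathbf R-\boldsymbol\Pi_{k-1})\rangle.$$
In particular, $\mathcal I\le C_\rho$.

*Proof:* Rotate the columns $\mathbf s_{kj}$ of $\mathbf S_k$ so that $\mathbf I+\mathbf S_k^H\boldsymbol\Pi_k^-\mathbf S_k=\operatorname{diag}(e^{\theta_{kj}})$. Then $\frac1nI(\mathbf h^n;\mathbf y^n,z^n)=\langle\sum_j\theta_{kj}\rangle$. The vectors $\mathbf p_{kj}=e^{-\theta_{kj}/2}\boldsymbol\Pi_k^-\mathbf s_{kj}$ satisfy
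$$\mathbf s_{kj}^H\mathbf p_{kj}=2\sinh(\theta_{kj}/2),\qquad \sum_j\|\mathbf p_{kj}\|^2=\operatorname{tr}(\boldsymbol\Pi_k^--\boldsymbol\Pi_k).$$
By the inequalities of Jensen and Cauchy–Schwarz,
$$4m^2\sinh^2\frac{\langle\sum_j\theta_{kj}\rangle}{2m}\le\langle\|\mathbf S_k\|_F^2\rangle\,\langle\operatorname{tr}(\boldsymbol\Pi_k^--\boldsymbol\Pi_k)\rangle.$$
The last factor telescopes to $\eta\langle\operatorname{tr}(\mathbf R-\boldsymbol\Pi_{k-1})\rangle+O(1/n)$. $\blacksquare$

### B. Proof of Theorem 1

*Converse.* Let $\mathbf K_k=\mathbf I-\mathbf X_k$. By (21), $\mathbf K_k=a^2\mathbf K_{k-1}+\mathbf G_k\mathbf G_k^H$ and $a^{2k}\mathbf I\preceq\mathbf K_k\preceq\mathbf I$. Take $\mathbf M_k=(a^2\mathbf K_{k-1})^{-1}$. The matrix inversion lemma gives
$$\mathbf K_k^{-1}=\mathbf M_k-\sum_j\frac{\mathbf M_k\mathbf g_{kj}\mathbf g_{kj}^H\mathbf M_k}{1+t_{kj}}.$$
Consider the potential $\Psi_k=E\{\operatorname{tr}[(\mathbf K_k^{-1}-\mathbf I)\mathbf D_k]\}\ge0$, for which $\Psi_0=0$. The matrix $\mathbf K_k^{-1}-\mathbf I$ is positive semi-definite and is a function of $z^{k-1}$. Hence, with $\varphi_{kj}=(t_{kj}-d_{kj})/(1+t_{kj})$, (22) gives
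$$\begin{aligned}\Psi_k&\le E\bigl\{\operatorname{tr}[(\mathbf K_k^{-1}-\mathbf I)(a^2\mathbf D_{k-1}+\mathbf G_k\mathbf G_k^H)]\bigr\}\\&=\Psi_{k-1}+E\Bigl\{\sum_j\varphi_{kj}-\eta(N-\operatorname{tr}\mathbf P_{k-1})+\operatorname{tr}(\mathbf K_{k-1}-\mathbf K_k)\Bigr\}.\end{aligned}$$
Summing over $k$,
$$\frac{\Psi_n}n+\eta\langle N-\operatorname{tr}\mathbf P_{k-1}\rangle\le\Bigl\langle\sum_j\varphi_{kj}\Bigr\rangle+\frac Nn. \tag{23}$$

Put $\ell_{kj}=\log(1+t_{kj})$ and $r_{kj}=\kappa_{kj}-\ell_{kj}$. Substituting $d_{kj}=t_{kj}^2/(e^{\kappa_{kj}}-1)$ shows that $\varphi_{kj}=\Phi(\ell_{kj},r_{kj})$, where we use the second form in (3) if $r_{kj}\le0$. Taking determinants in the recursion for $\mathbf K_k$ gives
$$\sum_{k,j}\ell_{kj}=n\delta+\log\det\mathbf K_n\le n\delta. \tag{24}$$

Suppose that $\mathcal I<\infty$. Since $\varphi_{kj}\le1$, (23) gives $\Psi_n\le nm+N$, and so $E\{\operatorname{tr}\mathbf K_n^{-1}\mathbf D_n\}\le nm+2N$. Subtracting the equality in (24) from Lemma 1, and then using the AM–GM and Jensen inequalities, we obtain
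$$\sum_{k,j}E\{r_{kj}\}\le\mathcal I_n+E\{\log\det\mathbf K_n^{-1}\mathbf D_n\}\le\mathcal I_n+N\log(2+nm/N). \tag{25}$$

Fix $r_0>\mathcal I/m$, and let $c_0+c_1\ell+c_2r$ be the tangent plane of $\Phi$ at $(\delta/m,r_0)$. On the positive quadrant, $\Phi$ is concave and increasing, and $0\le\Phi\le r$. So the plane lies above $\Phi$ there, with $c_0,c_1\ge0$ and $0\le c_2\le1$. It also lies above $\Phi$ when $-\ell<r\le0$, because then $\Phi(\ell,r)\le1-e^{-r}\le r\le c_2r$.

We bound each $\varphi_{kj}$ in (23) by this plane, apply (24) and (25), and let $r_0\downarrow\mathcal I/m$. The result is
$$\limsup_{n\to\infty}\ \eta\langle N-\operatorname{tr}\mathbf P_{k-1}\rangle\le m\,\Phi(\delta/m,\mathcal I/m). \tag{26}$$
If $\mathcal I=\infty$, then (26) follows directly from $\varphi_{kj}\le1-e^{-\ell_{kj}}$, (24), and concavity.

For $\rho<\infty$, apply (26) also to the scheme that feeds back $(\mathbf y_k,z_k)$. Its error covariance is $\boldsymbol\Pi_k$ and its information rate is $\mathcal J$. Lemma 2 then gives $4\sinh^2(\mathcal J/2m)\le\rho\,\Phi(\delta/m,\mathcal J/m)$, so $\mathcal J\le mr_\rho$. Hence $\mathcal I/m\le\min\{C/m,r_\rho\}$, and (26) proves (5).

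*Achievability.* Sound each eigenvector once every $N/m$ slots, and let $v$ be the noise variance with which the base station observes it. Put $\ell=\delta/m$. The error variances just before and just after a sounding converge to the solution of
$$1-p^-=e^{-\ell}(1-p^+),\qquad 1/p^+=1/p^-+1/v.$$
With $r=\log(p^-/p^+)$, these equations give $p^--p^+=\Phi(\ell,r)$ and $4\sinh^2(r/2)=\Phi(\ell,r)/v$.

If $C=\infty$, take $v=1/\rho$, so that $r=r_\rho$. If $\rho=\infty$, add Gaussian feedback noise with $v$ chosen so that $r=C/m$. The feedback rate per pilot then tends to $\log(1+p^-/v)=r$. If both are infinite, then $p^+=0$ and $p^-=\Phi(\ell,\infty)$.

In steady state, prediction adds $\eta(N-\mathcal E_{\mathbf I})$ to the error in each slot, and the pilots remove $m(p^--p^+)$. Equating the two gives equality in (5). $\blacksquare$

### C. Proof of Proposition 1

By Appendix A, $\mathcal I\le\min\{C,C_\rho\}$, and the constraints are not used again. Multiply the $i$-th channel coordinate by $(w_i/\lambda_i)^{1/4}$, and scale the pilots inversely. This leaves $\mathcal I$ unchanged and turns both $\mathbf R$ and $\mathbf W$ into $\boldsymbol\Gamma=\operatorname{diag}(\gamma_i)$.

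Take $\mathbf M_k=\mathbf I$, and consider the potential $\Psi_k=E\{\operatorname{tr}(\mathbf X_k^2+2\mathbf X_k\mathbf D_k)\}\ge0$, for which $\Psi_0=0$. By (22) and (21),
$$\begin{aligned}\Psi_k&\le E\bigl\{\operatorname{tr}[\mathbf X_k^2+2\mathbf X_k(\mathbf G_k\mathbf G_k^H+a^2\mathbf D_{k-1})]\bigr\}\\&=E\Bigl\{\operatorname{tr}[(\mathbf X_k^-)^2+2a^2\mathbf X_k^-\mathbf D_{k-1}]-\sum_j(t_{kj}^2+2d_{kj})\Bigr\}\\&=a^4\Psi_{k-1}+2a^2\eta E\{\operatorname{tr}\boldsymbol\Gamma\mathbf P_{k-1}\}+\eta^2V-\sum_jE\Bigl\{t_{kj}^2\coth\frac{\kappa_{kj}}2\Bigr\}.\end{aligned}$$
Let $A=\langle\sum_jt_{kj}^2\coth(\kappa_{kj}/2)\rangle$ and $\bar\Psi=\langle\Psi_{k-1}\rangle$. Averaging over $k$ gives
$$A+\eta(1+a^2)\bar\Psi\le2\eta\langle\operatorname{tr}\boldsymbol\Gamma\mathbf P_{k-1}\rangle+\eta^2V. \tag{27}$$

Next, let $\mu=\langle\sum_j\tanh(\kappa_{kj}/2)\rangle$. Taking traces in (21) and applying the Cauchy–Schwarz inequality,
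$$\begin{aligned}\eta T-\frac Tn&\le\Bigl\langle\sum_jt_{kj}\Bigr\rangle+\eta\langle\operatorname{tr}\mathbf X_{k-1}\rangle\le\sqrt{\mu A}+\eta\sqrt{N\bar\Psi}\\&\le\Bigl(\mu+\frac{N\eta}{1+a^2}\Bigr)^{1/2}\bigl(A+\eta(1+a^2)\bar\Psi\bigr)^{1/2}.\end{aligned}\tag{28}$$

The function $\tanh$ is concave and 1-Lipschitz on $[0,\infty)$. Lemma 1 therefore gives
$$\limsup_{n\to\infty}\mu\le m\tanh(\mathcal I/2m)+\delta/2,$$
which is trivially true when $\mathcal I=\infty$. Also, $N\eta/(1+a^2)=N\tanh(\delta/2N)\le\delta/2$. Substituting (27) into (28) and letting $n\to\infty$, we obtain
$$\eta^2T^2\le\bigl(m\tanh(\mathcal I/2m)+\delta\bigr)\bigl(2\eta\,\mathcal E_{\mathbf W}+\eta^2V\bigr).$$
This is (6). $\blacksquare$

### D. Proof of Theorem 2 iv)

*Achievability.* Use a single pilot of power $m\rho$, with $f_i\propto\lambda_i^{2/3}$. In (10), $v\to\infty$ and $\beta\sim\sqrt v$. Summing (11) gives the right side of (17).

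*Converse.* Interpolate the prediction step by $\boldsymbol\Pi(t)=\mathbf R-e^{-t}(\mathbf R-\boldsymbol\Pi_{k-1})$ for $0\le t\le\log(1/a^2)$. This path increases from $\boldsymbol\Pi_{k-1}$ to $\boldsymbol\Pi_k^-\preceq\mathbf R$. With $\mathbf J=\boldsymbol\Pi(t)^{-1}$ and $p_{ki}=[\boldsymbol\Pi_k^-]_{ii}$, we have $[\mathbf J]_{ii}\ge1/p_{ki}\ge1/\lambda_i$. Hence
$$-\frac d{dt}\operatorname{tr}\mathbf J=\operatorname{tr}(\mathbf R\mathbf J^2-\mathbf J)\ge\sum_i\bigl(\lambda_i[\mathbf J]_{ii}^2-[\mathbf J]_{ii}\bigr)\ge\sum_i\frac{\lambda_i-p_{ki}}{p_{ki}^2}.$$

A measurement raises $\operatorname{tr}\mathbf J$ by $\|\mathbf S_k\|_F^2$, and $\operatorname{tr}\mathbf J$ never falls below its initial value $\operatorname{tr}\mathbf R^{-1}$. The function $(\lambda-p)/p^2$ is convex on $(0,\lambda]$, and $\log(1/a^2)\ge\eta$. So any limit point $(p_i)$ of $(\langle p_{ki}\rangle)$ satisfies
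$$\sum_i\frac{\lambda_i-p_i}{p_i^2}\le\frac{m\rho}\eta,\qquad\sum_ip_i\le\mathcal E_{\mathbf I}+\eta\operatorname{tr}\mathbf R.$$
By the first part, it suffices to consider schemes with $\mathcal E_{\mathbf I}=O(\sqrt\eta)$, for which $p_i\to0$. Hölder's inequality, $(\sum_i\lambda_i^{1/3})^3\le(\sum_ip_i)^2\sum_i\lambda_i/p_i^2$, then gives the matching lower bound. $\blacksquare$

### E. Proof of Proposition 3

*i)* If direction $i$ was last sounded $\tau$ slots ago, with $\tau=\infty$ if it never was, its error variance at the terminal is
$$\lambda_i(1-a^{2\tau})=\eta\lambda_i\sum_{j=1}^{\tau}a^{2(j-1)}.$$
Suppose that it is sounded in an expected fraction $\phi_i$ of the first $n$ slots. Then $\tau\ge j$ in an expected fraction at least $1-j\phi_i$ of them. So the average error is at least $\eta\sum_i\lambda_i\psi_a(\phi_i)$, where
$$\psi_a(\phi)=\sum_{j\ge1}a^{2(j-1)}\max\{1-j\phi,0\}.$$
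The continuous functions $\psi_a$ increase to $\psi$ as $a\to1$. Their minima over the compact simplex therefore converge, which proves (19).

The function $\psi$ is the piecewise linear interpolation of the strictly convex function $(1/\phi-1)/2$ at the points $\phi=1,\frac12,\frac13,\dots$. Moreover, $\sum_i\lambda_i(1/\phi_i-1)/2$ has minimum $\sum_{i<j}\sqrt{\lambda_i\lambda_j}$ on the simplex, attained only at $\phi_i=\sqrt{\lambda_i}/\operatorname{tr}\mathbf R^{1/2}$. The strictness claim follows.

*ii)* Just before each pilot, the finite values of $\tau$ are distinct positive integers. Hence one of the $j$ strongest directions has $\tau\ge j$, and the largest prediction variance is at least
$$\max_j\lambda_j(1-a^{2j})=(1-o(1))\,\eta\Lambda.$$
Since $1-a^{2\tau}\le\eta\tau$, the greedy rule sounds direction $i$ only when $\tau\ge(1-o(1))\Lambda/\lambda_i$. Thus $\phi_i\le(1+o(1))\lambda_i/\Lambda$ in the long run. The argument of part i), with $\psi(\phi)\ge(1/\phi-1)/2$, now gives (20). $\blacksquare$
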